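\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tS}{\mathrm{S}}
\allowdisplaybreaks

\begin{document}
\title[Sharp asymptotics of limit distributions of CTMCs]{Sharp asymptotics of limit distributions of continuous time Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
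We study stationary distributions and quasi-stationary distributions (QSDs) of continuous-time Markov chains on the non-negative integers with bounded jumps and asymptotic power law rates. Xu, Hansen and Wiuf sorted their tails into three types, by upper and lower bounds that in general do not match. We find the limit of the normalised logarithmic tail in each type. For a class of regular rates that contains all polynomial and rational ones, we determine the point probabilities themselves: every stationary distribution and every QSD is asymptotic to one of two explicit Liouville--Green functions times a periodic factor. The lighter of the two occurs exactly when the chain is $\theta$-recurrent, where $\theta$ is the absorption rate. Neither ergodicity nor aperiodicity of the dominant jumps is assumed. We apply the results to reaction networks, branching processes and population models with bursty reproduction.
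\end{abstract}
\maketitle

\section{Introduction}

Many models of populations and of chemical reactions are continuous-time Markov chains (CTMCs) on $\N_0$ whose jump rates grow like powers of the state. Their long-term behaviour is described by a stationary distribution or, when extinction is certain, by a quasi-stationary distribution (QSD). Following \cite{XHW}, we call both \emph{limit distributions}. Closed formulas are rare outside the class of birth-death processes (BDPs), so one asks for the behaviour at large states.

Xu, Hansen and Wiuf \cite[Theorems 4.1 and 4.3]{XHW} classified the tails $T_\mu$ of limit distributions as super-exponential, exponential or sub-exponential. Their bounds leave the rate of decay open. Suppose, for example, that the backward rates have order $x^{R_-}$, the forward rates have smaller order $x^{R_+}$, and the largest forward jump is $\om_+$. For a stationary distribution, their bounds place $-\log T_\mu(x)/(x\log x)$ asymptotically between $(R_--R_+)/\om_+$ and $R_--R_+$. For QSDs, in several regimes the two bounds are of different types, or only one is available.

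We close these gaps at two levels of precision. Theorem~\ref{th-log} gives the limit of the normalised logarithmic tail. It needs only the leading terms of the rates and of the drift. In the example above the limit is $\min_{\om>0}(R_--R_\om)/\om$, where $x^{R_\om}$ is the order of the rate of the jump $\om$. A QSD can have one of two tails, and the lighter one is characterised by $\theta$-recurrence. Theorem~\ref{th-exact} concerns regular rates, including those of all one-species mass-action networks. It gives the asymptotics of $\mu(x)$ itself, with no exceptional parameter values. In the main case,
\[
\mu(x)=(c(x)+o(1))\,|H_t(x,t(x))|^{-1/2}\exp\Bigl(-\int^x t(y)\,dy\Bigr),
\]
where $t(x)$ is one of the two real zeros of an explicit function $H(x,\cdot)$, and $c$ is periodic with an explicit period. Theorem~\ref{th-cone} shows that in the transient case every non-negative periodic factor occurs.

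Some of this is known for ergodic stationary distributions with $R_-=R_+$. Through the jump chain, that case belongs to the theory of asymptotically homogeneous chains \cite{DKW2} and of chains with asymptotically zero drift \cite{MP,DKW1,DKW3}. The papers \cite{DKW1,DKW2,DKW3} give exact asymptotics and allow unbounded jumps. They do not treat QSDs or the super-exponential regime, in which the limiting walk is one-sided and may be periodic. QSDs of BDPs were classified in \cite{vD}, and uniformly irreducible chains with bounded jumps were studied in \cite{Kes}. The recent papers \cite{HWX,WXH} describe stationary measures and QSDs recursively and discuss existence and uniqueness. To our knowledge, our results are new for super-exponential tails and for QSDs, apart from special models.

The form of the answer comes from the WKB method, which is widely used for master equations as a formal large-population approximation \cite{AM}. Rigorous asymptotic theories of linear recurrences \cite{BT,GS,CC} construct bases of solutions. The task here is to decide which solutions a positive measure can follow, also when characteristic roots coalesce, escape to infinity or have equal modulus. We use test functions, the maximum principle and an energy estimate. The link between minimal growth and recurrence is modelled on criticality theory for elliptic operators \cite{Pin}.

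\section{Preliminaries}

\subsection{Sets and functions}
A statement holds \emph{eventually} if it holds for all large $x$. We write $f\lesssim g$ if eventually $f\le Cg$ for some $C>0$, and $f\asymp g$ if $f\lesssim g\lesssim f$. We write $f\sim g$ if $f/g\to1$. The constants $C,\ep>0$ may change from line to line. Integrals $\int^x$ start at a fixed large point, and $I_b(x)=\int_1^xy^{-b}\,dy$.

Let $\cH$ be the set of germs at $+\infty$ of functions definable in the real field expanded by all power functions $x^r$, $r\in\R$. We need only the following facts \cite{Mi1,Mi2}. The set $\cH$ is a real closed field containing $\R$ and $x$. It is closed under differentiation, shifts of the argument and real powers of positive elements. Every non-zero element is asymptotic to $ax^r$ for some $a\ne0$ and $r\in\R$.

Thus $\cH$ contains the rational functions, the finite sums of real powers, and the real roots of polynomials with coefficients in $\cH$. An element tending to zero is $O(x^{-\ep})$. A positive $f\in\cH$ satisfies either $f\gtrsim1/x$ or $f\lesssim x^{-1-\ep}$, and $(\log f)^{(j)}=O(x^{-j})$ for $j\ge1$.

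\subsection{Markov chains}
Consider a CTMC on a subset of $\N_0$ with rates $q(x,y)$ and a finite, possibly empty, absorbing set $\partial$. Let $S$ be the set of remaining states. Write $q(x)$ for the total jump rate and $q_\om(x)=q(x,x+\om)$. Let $\Omega$ be the set of jumps that occur at infinitely many states. Throughout we assume:

\smallskip\noindent
$(\mathbf{A1})$ All jumps have size at most $m$. The set $\Omega$ has elements of both signs and greatest common divisor $1$, and $q_\om>0$ eventually for $\om\in\Omega$. The set $S$ is irreducible and contains all large integers.

\smallskip\noindent
A common divisor of the jumps can be removed by rescaling a residue class. Let $Q$ be the rate matrix restricted to $S$. Fix $\theta\ge0$ and put $L=Q+\theta$. For large $x$,
\[
Lf(x)=\sum_\om q_\om(x)f(x+\om)-(q(x)-\theta)f(x),\quad
\mu L(x)=\sum_\om \mu(x-\om)q_\om(x-\om)-(q(x)-\theta)\mu(x).
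\]
A \emph{limit distribution with rate $\theta$} is a probability distribution $\mu$ on $S$ such that
\begin{equation}\label{eq-limit}
\mu L=0\ \text{ on }S,\qquad \theta=\sum_{x\in S}\mu(x)q(x,\partial).
\end{equation}
For $\partial=\varnothing$ these are the stationary distributions in the sense of the master equation. Every QSD is a limit distribution \cite[Proposition 3.1]{XHW}. The converse holds for non-explosive chains with certain absorption \cite{NP}. Irreducibility gives $\mu>0$ and $q(x)>\theta$ on $S$. We put $T_\mu(x)=\sum_{y\ge x}\mu(y)$.

Let $p_t$ be the minimal transition function and $G_y(x)=\int_0^\infty e^{\theta t}p_t(y,x)\,dt$. The chain is \emph{$\theta$-transient} if $G_y(x)<\infty$, and \emph{$\theta$-recurrent} otherwise. We use the following standard facts; see \cite[Chapter 5]{And}. A positive solution of $\mu L=0$ in the $\theta$-recurrent case is unique up to a factor, and $\theta$ is then the decay parameter. In the $\theta$-transient case, $G_yL=-\one_{\{y\}}$, and
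\begin{equation}\label{eq-min}
v\ge0,\quad e\ge0,\quad vL\le-e\qquad\Longrightarrow\qquad \sum_ye(y)G_y\le v .
\end{equation}
If $\mu>0$ and $\mu L=0$ on $S$, then
\[
\hat P(x,y)=\frac{\mu(y)q(y,x)}{\mu(x)(q(x)-\theta)},\qquad y\ne x,
\]
is an irreducible stochastic matrix. Summing over loops gives $\sum_n\hat P^n(x,x)=(q(x)-\theta)G_x(x)$. Hence $\hat P$ is recurrent if and only if the chain is $\theta$-recurrent.

\section{Identities and inequalities for limit distributions}

If $\varphi$ has finite support and $\mu L=0$ on that support, then
\begin{equation}\label{eq-dual}
\sum_x\mu(x)L\varphi(x)=0 .
\end{equation}
For a limit distribution $\mu$, put $J(f)=\sum_x\mu(x)Lf(x)\in[-\infty,\infty]$ whenever the sum is defined. By \eqref{eq-dual}, $J(f)$ does not change when $f$ is altered on a finite set. By \eqref{eq-limit}, $J(1)=0$. If $\chi$ has finite support and equals $1$ on a long enough initial segment, then \eqref{eq-dual} with $\varphi=\chi f$ gives
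\begin{equation}\label{eq-cut}
\sum_x\mu(x)\chi(x)Lf(x)=-\sum_x\mu(x)\sum_\om q_\om(x)f(x+\om)\bigl(\chi(x+\om)-\chi(x)\bigr).
\end{equation}
We write $[f]=Lf/f$. We call $f$ a \emph{supersolution} if eventually $f>0$ and $Lf\le0$.

\begin{lemma}\label{le-comp}
Let $f,k$ be eventually positive, and let $r=k/f$ be eventually increasing to $\infty$.
\begin{enumerate}
\item[(a)] Suppose that eventually $\mu>0$, $\mu L=0$ and $[f]\ge\max\{[k],0\}$. Then $\sum_x\mu(x)|Lf(x)|<\infty$ and
\[
\mu(x)\sum_{\om<0}q_\om(x)f(x+\om)\Bigl(1-\frac{r(x+\om)}{r(x)}\Bigr)=O(1).
\]
\item[(b)] Suppose that $\mu$ is a limit distribution and that eventually $[k]\ge\max\{[f],0\}$. Then, for large $C$, we have $L(k-Cf)\ge0$ eventually and $J(k-Cf)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $N$.

(a) For $K>N+m$ let $\varphi=(f-k/r(K))_+\one_{[N,\infty)}$. If $N+m\le x<K$, then $L\varphi(x)\ge Lf(x)-Lk(x)/r(K)\ge0$. If $x\ge K$, then $\varphi(x)=0$, so again $L\varphi(x)\ge0$. For $x<N+m$, $L\varphi(x)$ is bounded uniformly in $K$. By \eqref{eq-dual}, $\sum_{x\ge N+m}\mu(x)L\varphi(x)\le C$. Fatou's lemma gives the first claim, and the term $x=K$ gives the second.

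(b) Take $C>r(N+m)$ and $\varphi=(k-Cf)_+\one_{[N,\infty)}$. Where $\varphi>0$ we have $L\varphi\ge Lk-CLf\ge[k]\varphi\ge0$. Where $\varphi=0$ we have $L\varphi\ge0$, with strict inequality at the largest zero of $\varphi$. Since $\varphi=k-Cf$ eventually, the claim follows.
\end{proof}

\begin{lemma}\label{le-rec}
Let $\mu$ be a limit distribution and $f$ a supersolution. If the chain is $\theta$-recurrent, then $J(f)\ge0$, and hence $\sum_x\mu(x)|Lf(x)|<\infty$. If it is $\theta$-transient and $f=o(k)$ for some supersolution $k$, then $J(f)<0$.
\end{lemma}

\begin{proof}
We may take $f,k>0$ on $S$, with $Lf,Lk\le0$ outside a finite non-empty set $B$. For large $K$, let $u_K(x)$ be the probability that the $\hat P$-chain started at $x$ visits $B$ before $(K,\infty)$. Then
\[
(\mu u_K)L=\mu\,(q-\theta)(\hat Pu_K-u_K).
\]
This function vanishes on $[0,K]\setminus B$ and is non-negative on $(K,\infty)$. On $B$ it equals $-e_K$, where $e_K\ge0$ decreases to a limit $e$, and $e\equiv0$ exactly when $\hat P$ is recurrent. Since $u_K$ has finite support,
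\[
\sum_x\mu u_KLf=-\sum_{x\in B}e_Kf+\sum_{x>K}f\cdot(\mu u_K)L .
\]
In the recurrent case $u_K\uparrow1$, and we obtain $J(f)\ge0$. In the transient case, the same identity for $k$ shows that $\sum_{x>K}k\cdot(\mu u_K)L$ is bounded in $K$. So the last sum in the display tends to $0$. The left side is at least $J(f)$, whence $J(f)\le-\sum_Bef<0$.
\end{proof}

\begin{lemma}\label{le-osc}
Let $v=u\,(\sin\xi+\frac12)$, where $u>0$, $\xi$ increases to $\infty$, and eventually $\xi(x+m)-\xi(x)\le1$. Suppose that $Lv(x)\ge0$ for all large $x$ with $v(x)>0$. Then no eventually positive $\mu$ satisfies $\mu L=0$ eventually.
\end{lemma}

\begin{proof}
Let $\varphi$ equal $v$ on a far maximal interval of positivity of $v$, and $0$ elsewhere. At points outside the interval and within distance $m$ of it, $v\le0$. So $L\varphi\ge Lv\ge0$ on the interval. Outside it $L\varphi\ge0$, with strict inequality somewhere. This contradicts \eqref{eq-dual}.
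\end{proof}

\section{Asymptotic tails of limit distributions}

\subsection{Power law rates}
We first assume the following.

\smallskip\noindent
$(\mathbf{A2})$ For $\om\in\Omega$, $q_\om(x)\sim a_\om x^{R_\om}$ with $a_\om>0$ and $R_\om\in\R$.

\smallskip\noindent
Let $R_+$ and $R_-$ be the largest $R_\om$ over $\om>0$ and over $\om<0$, respectively, and let $R=\max\{R_+,R_-\}$. Put
\[
\beta=\sum_{R_\om=R}a_\om,\qquad\alpha=\sum_{R_\om=R}\om a_\om,\qquad\vartheta=\frac12\sum_{R_\om=R}\om^2a_\om .
\]

\noindent
$(\mathbf{A3})$ $\sum_\om\om q_\om(x)=(\gamma+o(1))x^{R-\sigma}$ for some $\sigma\in[0,1]$, with $\gamma\ne0$ if $\sigma<1$.

\smallskip\noindent
If $\alpha\ne0$, then $(\mathbf{A3})$ holds automatically with $\sigma=0$ and $\gamma=\alpha$. Otherwise $\sigma>0$ and $R_-=R_+$. Define
\[
\psi(s)=\begin{cases}\sum_{R_\om=R}a_\om(e^{s\om}-1),&\sigma=0,\\ \gamma s+\vartheta s^2,&0<\sigma<1,\\ \gamma s+\vartheta s(s-1),&\sigma=1,\end{cases}
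\qquad \theta_0=\theta\,\one_{\{R=2\sigma\}},\qquad\Phi=\psi+\theta_0 .
\]
When $R_->R_+$ and $\theta_0<\beta$, define $\kappa>0$, $\Omega_\kappa$ and $\rho>0$ by
\[
\kappa=\min_{\om>0}\frac{R-R_\om}{\om},\qquad \Omega_\kappa=\{\om>0\colon R_\om+\kappa\om=R\},\qquad\sum_{\om\in\Omega_\kappa}a_\om\rho^\om=\beta-\theta_0 .
\]

\begin{theorem}\label{th-log}
Assume $(\mathbf{A1})$--$(\mathbf{A3})$, and let $\mu$ be a limit distribution with rate $\theta$. Then $\gamma<0$ if $\sigma<1$, and $R\ge2\sigma$ if $\theta>0$. If $R_-=R_+$, then $\Phi$ has real zeros $s_1\le s_2$. If $R_->R_+$, then either $\theta_0=\beta$ and $-x^{-1}\log T_\mu(x)\to\infty$, or $\theta_0<\beta$ and $\Phi$ has a single zero $s_1$.

Exclude the case $R_->R_+$, $\theta_0=\beta$. If the chain is $\theta$-recurrent, then:
\begin{enumerate}
\item[(i)] for $R_->R_+$, $\ -\log T_\mu(x)=\kappa x\log x+(\log\rho-\kappa)x+o(x)$;
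\item[(ii)] for $R_-=R_+$, $\ -\log T_\mu/I_\sigma$ tends to $s_2$ if $\sigma<1$, and to $R-2+s_2$ if $\sigma=1$.
\end{enumerate}
If the chain is $\theta$-transient, then one of the following holds:
\begin{enumerate}
\item[(iii)] $\theta>0$, $2\sigma<R\le1+\sigma$, and $-\log T_\mu/I_{R-\sigma}\to\theta/|\gamma|$;
\item[(iv)] $\theta>0$, $R=2\sigma$, and $-\log T_\mu/I_\sigma\to s_1$;
\item[(v)] $\sigma=1$, $\theta_0=0$, $\gamma\ge\vartheta$, and $-\log T_\mu(x)/\log x\to R-1-\gamma/\vartheta$.
\end{enumerate}
If $\sigma=1$, $\theta_0=0$ and $\gamma>\vartheta$, then the chain is $\theta$-transient.
\end{theorem}

In particular, for $\sigma<1$ a stationary distribution always satisfies (i) or (ii), and so does a QSD when $R>1+\sigma$. For $\sigma=1$ and $\theta_0=0$, the tail exponent is always $R-1-\gamma/\vartheta$.

\subsection{Regular rates}
For exact asymptotics we replace $(\mathbf{A2})$ and $(\mathbf{A3})$ by the following.

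\smallskip\noindent
$(\mathbf{A4})$ There are positive $\lambda_\om\in\cH$ and $\ep>0$ such that, with $\Lambda=\sum_\om\lambda_\om-\theta$,
\[
q_\om(x)=\lambda_\om(x)(1+O(x^{-2-\ep})),\qquad q(x)-\theta=\Lambda(x)(1+O(x^{-2-\ep})).
\]
The second relation follows from the first unless $q(x)\to\theta>0$. Both are trivial if the rates belong to $\cH$. Define
\[
H(x,t)=\sum_{\om\in\Omega}\tl_\om(x)e^{\om t}-\Lambda(x),\qquad\tl_\om(x)=\lambda_\om(x-\om/2).
\]
This function is strictly convex in $t$ and has a minimiser $t_0(x)$. Let $H_0=H(x,t_0)$ and $A=\frac12H_{tt}(x,t_0)$, and put
\[
W=\frac{H_0}{A}-\frac{(\log A)''}{4}+\frac{t_0''\,H_{ttt}(x,t_0)}{24A},\qquad D=\lim_{x\to\infty}\Bigl(\frac14-x^2W\Bigr)\in[-\infty,\infty].
\]
The limit exists because $e^{t_0}\in\cH$, and hence $W\in\cH$. The last two terms of $W$ are $O(x^{-2})$.

If $D=\infty$, then $H(x,\cdot)$ eventually has two zeros $t_1(x)<t_2(x)$, and we set
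\begin{equation}\label{eq-F1}
F_i(x)=|H_t(x,t_i(x))|^{-1/2}\exp\Bigl(-\int^xt_i(y)\,dy\Bigr),\qquad i=1,2 .
\end{equation}
If $0\le D<\infty$, we set $t_1=t_2=t_0$ and
\begin{equation}\label{eq-F2}
F_1=\tilde U\,x^{\frac12+\sqrt D}\,\ell,\qquad F_2=\tilde U\,x^{\frac12-\sqrt D},\qquad\tilde U(x)=A(x)^{-1/2}\exp\Bigl(-\int^xt_0(y)\,dy\Bigr).
\end{equation}
Here and below, $\ell(x)=\log x$ if $D=0$, and $\ell=1$ otherwise. In all cases $F_2=o(F_1)$. Finally, let
\begin{gather*}
g=\min\bigl\{1,\max\{1/x,\,(|H_0|/A)^{1/2}\}\bigr\},\qquad p_{i,\om}=\tl_\om e^{\om t_i}/\Lambda,\\
\Omega_i=\Bigl\{\om\in\Omega\colon\sum_xp_{i,\om}(x)/g(x)=\infty\Bigr\},\qquad d_i=\gcd\Omega_i .
\end{gather*}
Informally, $\Omega_i$ consists of the jumps that the exponentially tilted chain makes infinitely often as it crosses the half-line.

\begin{theorem}\label{th-exact}
Assume $(\mathbf{A1})$ and $(\mathbf{A4})$. Suppose that eventually $\mu>0$ and $\mu L=0$. Then $D\ge0$, and exactly one of the following holds:
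\begin{enumerate}
\item[(a)] $\mu(x)=(c(x)+o(1))F_1(x)$, where $c\ge0$ is $d_1$-periodic and not identically zero;
\item[(b)] $\mu(x)\sim c(x)F_2(x)$, where $c>0$ is $d_2$-periodic.
\end{enumerate}
If $\mu>0$ and $\mu L=0$ on all of $S$, in particular if $\mu$ is a limit distribution, then {\rm(b)} holds if and only if the chain is $\theta$-recurrent.
\end{theorem}

The description in (a) cannot be narrowed.

\begin{theorem}\label{th-cone}
Assume $(\mathbf{A1})$ and $(\mathbf{A4})$, and let the chain be $\theta$-transient. Then $\mu\mapsto c$ is a bijection from the cone of non-negative solutions of $\mu L=0$ on $S$ onto the cone of non-negative $d_1$-periodic functions.
\end{theorem}

For polynomial rates, $\sigma=0$ if $\alpha\ne0$ and $\sigma=1$ if $\alpha=0$. Let $b_\om$ be the coefficient of $x^{R-1}$ in $q_\om$, and put $\psi_1(s)=\sum_\om b_\om(e^{s\om}-1)$.

\begin{corollary}\label{co-poly}
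Assume $(\mathbf{A1})$ and that the rates are eventually polynomial. Let $\mu$ be a limit distribution with rate $\theta$. Then one of the following applies, with a constant $C>0$ or a $d$-periodic function $c$.
\begin{enumerate}
\item[(i)] $\alpha<0$ and $R\ge1$. The chain can be $\theta$-transient only if $R=1$ and $\theta>0$, and then $\mu(x)\sim Cx^{-1-\theta/|\alpha|}$. If it is $\theta$-recurrent and $R_->R_+$, then
\[
\mu(x)\sim c(x)\,\frac{x^{\eta_0}}{(x!)^\kappa\rho^{x}}\exp\Bigl(\sum_{j=1}^{n-1}\eta_jx^{j/n}\Bigr),\qquad d=\gcd\{\om\colon R_\om+\kappa\om\ge R-1\}.
\]
Here $c>0$, $n$ is the denominator of $\kappa$, and the $\eta_j$ are determined by the expansion of $t_2$ in powers of $x^{-1/n}$. If it is $\theta$-recurrent and $R_-=R_+$, then $c>0$ and
\[
\mu(x)\sim c(x)\,e^{-s_2x}x^{-R+(\psi_1(s_2)+\theta\one_{\{R=1\}})/\psi'(s_2)},\qquad d=\gcd\{\om\colon R_\om\ge R-1\}.
\]
\item[(ii)] $\alpha=0$, and $\theta=0$ or $R\ge3$. Then $\mu(x)=(c(x)+o(1))x^{\gamma/\vartheta-R}$, with $d=\gcd\{\om\colon R_\om\ge R-2\}$. Here $c\ge0$ is not identically zero. If $\gamma\le\vartheta$, then the chain is $\theta$-recurrent and $c>0$.
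\item[(iii)] $R=2\sigma$. If the chain is $\theta$-recurrent, then $\mu\sim Cx^{-\sigma}e^{-s_2I_\sigma}$. Otherwise $\mu\sim Cx^{-\sigma}e^{-s_1I_\sigma}$ when $s_1<s_2$, and $\mu\sim Cx^{-\sigma}I_\sigma e^{-s_1I_\sigma}$ when $s_1=s_2$.
\end{enumerate}
\end{corollary}

We add some remarks on the scope of these results.

$\bullet$ The assumptions of \cite{XHW} imply $(\mathbf{A2})$. They also imply $(\mathbf{A3})$, except when $\alpha=\gamma=0$ and $\sigma_1<1$ in the notation used there. That case, and the exact rate when $R_->R_+$ and $\theta_0=\beta$, are settled here only under $(\mathbf{A3})$ or $(\mathbf{A4})$, and under $(\mathbf{A4})$, respectively.

$\bullet$ Under $(\mathbf{A2})$ alone, the error $o(x)$ in Theorem~\ref{th-log}(i) is optimal. Multiplying the birth rates of a BDP by $1+\epsilon(x)$, with any $\epsilon(x)\to0$, multiplies its stationary measure by $\prod_{y<x}(1+\epsilon(y))$.

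$\bullet$ The factor $c$ depends on the rates at small states, and we do not compute it.

\begin{example}
It is asked in \cite[Section 4]{XHW} whether a chain has the same tail as a BDP with the same parameters. The answer is no. Take death rate $x$, together with either jumps $+1$ at rate $2$ or jumps $+2$ at rate $1$. The two chains share the parameters $R_\pm,\alpha_\pm,\beta,\gamma,\vartheta$ of \cite{XHW}, but $\kappa=1$ for the first and $\kappa=\frac12$ for the second.

For the second chain, $t_2=\frac12\log x-\frac12x^{-1/2}+O(x^{-3/2})$, so $\mu(x)\sim Cx^{-1/2}(e/x)^{x/2}e^{\sqrt x}$. Here $x!\mu(x)/\mu(0)$ counts the involutions of $x$ points, and the formula agrees with the classical one \cite{CHM}.
\end{example}

\begin{example}
The periodic factor in Theorem~\ref{th-exact}(b) is needed. Let $q_2(x)=1$ on $\N_0$, $q_{-1}(x)=x^3$ for $x\ge2$, and $q_{-1}(1)=u>0$. Then $F_2\sim Cx^{-3/2}(e/x)^{3x/2}$ and $d_2=2$. Flux balance reads $u\mu(1)=\mu(0)$ and $x^3\mu(x)=\mu(x-1)+\mu(x-2)$ for $x\ge2$. For the stationary distributions $\mu,\mu'$ belonging to two values of $u$, this gives
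\[
|\mu(x)\mu'(x-1)-\mu(x-1)\mu'(x)|=C(x!)^{-3}\asymp F_2(x)F_2(x-1).
\]
So their periodic factors are not proportional, and $c$ is constant for at most one $u$.
\end{example}

\begin{example}
The authors of \cite[Section 2.2]{WXH} note that they know no chain with two QSDs for the same $\theta$. Let $\partial=\{0\}$, $q_1(x)=1/x$ for $x\ge1$, and $q_{-2}(x)=x$ for $x\ge2$. The function with $f(1)=5/2$ and $f(x)=x$ for $x\ge2$ satisfies $Qf\le-f/5$. So absorption is certain, and the chain is $\theta$-transient for $0<\theta<1/5$. It is non-explosive because $q_1$ is bounded.

Here $F_1\sim Cx^{-1-\theta/2}$, $g\asymp1$ and $p_{1,1}\asymp x^{-2}$, so $d_1=2$. The solutions in Theorem~\ref{th-cone} are summable. By \eqref{eq-cut} with $f=1$ and $\chi=\one_{[0,K)}$, their normalisations satisfy \eqref{eq-limit}. Hence there is a non-degenerate segment of QSDs for each such $\theta$.
\end{example}

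\begin{example}
Let $q_1(x)=(x+1)^3$ on $\N_0$ and $q_{-2}(x)=1$ for $x\ge2$. This chain is transient, with $g\asymp1$ and $p_{1,1}\asymp x^{-3/2}$. So it has two extremal stationary measures. As a check, the ratios $r_x=\mu(x+1)/\mu(x)$ satisfy $r_{x-1}=x^3/(1+r_x)$, and this continued fraction diverges by the Stern--Stolz theorem. The uniqueness statement for polynomial rates in the arXiv version of \cite[Corollary 5.6]{HWX} therefore needs a restriction on the degrees.
\end{example}

\section{Applications}

We revisit models from \cite[Section 5]{XHW}. Existence of their limit distributions is discussed there.

\subsection{Biochemical reaction networks}
Consider the mass-action cycle $\tS\to2\tS\to3\tS\to\tS$ with rate constants $k_1,k_2,k_3$. Then $q_1(x)=k_1x+k_2x(x-1)$ and $q_{-2}(x)=k_3x(x-1)(x-2)$. Solving $H=0$ gives
\[
e^{t_2}=\frac{k_3x}{k_2}\Bigl(1+\Bigl(\frac{k_2}{k_3}-\frac{k_1}{k_2}-1\Bigr)\frac1x+O(x^{-2})\Bigr),\qquad\text{so}\qquad
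\mu(x)\sim C\,\frac{(k_2/k_3)^x}{x!}\,x^{k_1/k_2-k_2/k_3}.
\]
The power of $x$ disappears exactly in the complex balanced case $k_2^2=k_1k_3$. The same formula holds for the QSD when the reaction $\tS\to\varnothing$ is added.

The bursty Schl\"ogl model consists of $\varnothing\rightleftharpoons\tS$, of $3\tS\to2\tS$ with constant $k_3$, and of $2\tS\to(2+j)\tS$ with constant $k_2$. The bounds of \cite{XHW} allow any coefficient of $x\log x$ in $[1/j,1]$. With $a=k_2/k_3$, Theorem~\ref{th-log} gives
\[
-\log T_\mu(x)=\frac xj\log\frac{x}{ae}+o(x).
\]
For $j=2$ we have $t_2=\frac12\log(x/a)-\frac12\sqrt{a/x}+O(x^{-3/2})$, so $\mu(x)\sim Cx^{-3/2}(ae/x)^{x/2}e^{\sqrt{ax}}$.

\subsection{An extended class of branching processes}
Let $q_\om(x)=r(x)p(\om+1)$ for $x\ge1$. Here $r$ is a positive polynomial of degree $R\ge2$, and $p$ is a finitely supported offspring law with $p(0)>0$ and $p(0)+p(1)<1$. If $p$ has mean less than one, then every limit distribution satisfies $\mu(x)\sim C\zeta^{-x}x^{-R}$, where $\zeta>1$ is the second fixed point of the generating function of $p$. If the mean is one, then $\mu(x)\sim Cx^{-R}$ for stationary distributions, and also for QSDs when $R\ge3$.

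\subsection{Population processes with bursty reproduction}
Let $q_{-1}(x)=x+kx^2/K$ and $q_j(x)=k\,p(j)x$ for $1\le j\le n$, where $p(n)>0$. The QSD is given by Corollary~\ref{co-poly}(i) with $\kappa=1/n$, $\rho=(Kp(n))^{-1/n}$ and $d=1$. In particular,
\[
-\log T_\mu(x)=\frac xn\log\frac{x}{eKp(n)}+o(x).
\]

\section{Proof of Theorem~\ref{th-log}}

Our test functions are $f_{b,s}=\exp(sI_b)$ for $0\le b\le1$ and, when $R_->R_+$, $\Gamma_s(x)=\Gamma(x)^\kappa e^{sx}$. Taylor's formula, $(\mathbf{A2})$ and $(\mathbf{A3})$ give
\begin{align}
[f_{\sigma,s}]&=x^{R-2\sigma}(\psi(s)+o(1))+\theta,&&s\in\mathbb C,\label{eq-t1}\\
[f_{b,s}]&=x^{R-\sigma-b}(\gamma s+o(1))+\theta,&&\sigma<b\le1,\label{eq-t2}\\
[\Gamma_s]&=x^R\Bigl(\sum_{\om\in\Omega_\kappa}a_\om e^{s\om}-\beta+o(1)\Bigr)+\theta.\label{eq-t3}
\end{align}

\noindent\textbf{Step I. From test functions to tails.}
Let $f$ be a real test function with $|[f]|\asymp x^a$. The function $x^af(x)$ is eventually monotone and $T_\mu\le1$. Hence
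\begin{equation}\label{eq-U}
\sum_x\mu(x)|Lf(x)|<\infty\quad\Longrightarrow\quad T_\mu(x)\lesssim x^{-a}/f(x).
\end{equation}
Next let $\varphi=k$ or $\varphi=k-Cf$, where $f=o(k)$ are test functions. We claim that
\begin{equation}\label{eq-L}
J(\varphi)\ne0\quad\Longrightarrow\quad
\begin{cases}T_\mu(x)\gtrsim x^{-C}/k(x),\\ T_\mu(x)\gtrsim x^{-(R-\sigma-1+s)}&\text{if $k=x^s$ and $f$ is a power.}\end{cases}
\end{equation}
For the first bound, apply \eqref{eq-cut} to $\varphi$ with $\chi=\one_{[0,K)}$. The left side tends to $J(\varphi)$, and the right side is $O(K^Ck(K)T_\mu(K-m))$.

For the second, take $\chi=\chi_K=\chi_1(\cdot/K)$, where $\chi_1$ is smooth and non-increasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. The inner sum in \eqref{eq-cut} vanishes unless $K-m\le x\le2K+m$. In that range it equals
\begin{equation}\label{eq-comm}
\varphi(x)\chi_K'(x)\sum_\om\om q_\om(x)+O(x^{R+s-2})=O(x^{R-\sigma-1+s}),
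\end{equation}
which proves \eqref{eq-L}.

\smallskip\noindent\textbf{Step II. Necessary conditions.}
Let $\theta>0$. Since $q(x)>\theta$, we have $R\ge0$, and $\theta\le\beta$ if $R=0$. Suppose either that $R<2\sigma$, or that $R=2\sigma$, $R_-=R_+$ and $\Phi$ has no real zero. Put $b=R/2$. As in \eqref{eq-t1}, $[f_{b,s}]\to\Psi(s)$ for every $s\in\mathbb C$. In the first case, $\Psi(s)=\theta+\vartheta s^2$ if $R>0$, and $\Psi(s)=\theta+\sum_{R_\om=0}a_\om(e^{s\om}-1)$ with $\alpha=0$ if $R=0$. In the second case $\Psi=\Phi$.

In each case $\Psi$ is entire and has a positive minimum on $\R$ at some $s_0$, with $\Psi''(s_0)>0$. For small $\eta>0$ put $\xi=\eta I_b$, $a=\Psi''(s_0)\eta^2/2$ and
\[
v=\operatorname{Im}f_{b,s_0+i\eta}+\tfrac12f_{b,s_0}=f_{b,s_0}(\sin\xi+\tfrac12).
\]
We may assume that $\Psi(s_0)\ge2a$. Where $v>0$,
\[
Lv/f_{b,s_0}=\Psi(s_0)(\sin\xi+\tfrac12)-a\sin\xi+O(\eta^3)+o(1)\ge a/2+O(\eta^3)+o(1)>0 .
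\]
This contradicts Lemma~\ref{le-osc}. So $R\ge2\sigma$ whenever $\theta>0$. Also $\Phi$ has real zeros whenever $R_-=R_+$, since $\Phi(0)=0$ if $\theta_0=0$. From now on,
\[
[f_{\sigma,s}]=x^{R-2\sigma}(\Phi(s)+o(1)).
\]

Suppose next that $\psi(s)<0$ for some $s<0$. This means that $\sigma<1$ and $\gamma>0$, or that $\sigma=1$ and $\gamma>\vartheta$. Apply Lemma~\ref{le-comp}(b) with $k=1$ and $f=f_{\sigma,s}$. As $J(1)=0$, we get $J(f)<0$. If $\sigma<1$, then \eqref{eq-L} gives $T_\mu\to\infty$, which is absurd. If $\sigma=1$ and $\theta_0=0$, then $f$ is a supersolution, so the chain is $\theta$-transient by Lemma~\ref{le-rec}.

If $R_->R_+$, then $\Phi$ decreases from $\infty$ to $\theta_0-\beta$. When $\theta_0=\beta$, Lemma~\ref{le-comp}(a) applies to $f_{0,s}$ and $f_{0,s+1}$ for every $s$, and \eqref{eq-U} gives $-x^{-1}\log T_\mu(x)\to\infty$. When $\theta_0<\beta$, there is a single zero $s_1$, and we put $s_2=\infty$.

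\smallskip\noindent\textbf{Step III. A criterion for $\theta$-recurrence.}
Assume that $\theta=0$ or $R>1+\sigma$. If $\sigma=1$, assume also that $\gamma\le\vartheta$. We construct a bounded supersolution $f_*$ with $J(f_*)=0$.

If $\theta=0$, take $f_*=1$. Otherwise fix $0<\eta<R-\sigma-1$. By \eqref{eq-t1} or \eqref{eq-t2}, $Lx^{-\eta}\asymp x^{R-\sigma-1-\eta}\to\infty$. Lemma~\ref{le-comp}(a) with $f=x^{-\eta}$ and $k=1$ gives $\sum_x\mu(x)x^{R-\sigma-1-\eta}<\infty$. By \eqref{eq-cut} and \eqref{eq-comm}, $J(x^{-\eta})=0$. So $f_*=1-x^{-\eta}$ has the required properties.

By Lemma~\ref{le-rec}, the chain is then $\theta$-recurrent as soon as some supersolution tends to $\infty$. Unless $\sigma=1$ and $\gamma=\vartheta$, a small positive power of $x$ is such a supersolution. Hence $\theta$-transience is possible only for the parameters listed in (iii)--(v).

\smallskip\noindent\textbf{Step IV. The tails.}
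(i) By \eqref{eq-t3}, $[\Gamma_s]$ is of order $x^R$, negative for $s<\log\rho$ and positive for $s>\log\rho$. For $s<\log\rho$, Lemma~\ref{le-rec} and \eqref{eq-U} give $T_\mu\lesssim x^C/\Gamma_s$. For $s>\log\rho$, apply Lemma~\ref{le-comp}(b) with $k=\Gamma_s$ and $f=\Gamma_{s'}$, where $s'<\log\rho$. Then \eqref{eq-L} gives $T_\mu\gtrsim x^{-C}/\Gamma_s$. Stirling's formula yields (i).

(ii), (iv), (v) Fix a finite $s_0\in[s_1,s_2]$, so that $\Phi(s_0)\le0$. Call $s$ an \emph{upper index} if the conclusion of \eqref{eq-U} holds for $f_{\sigma,s}$ with $a=R-2\sigma$. Call it a \emph{lower index} if the conclusion of \eqref{eq-L} holds for $k=f_{\sigma,s}$. For $\sigma<1$, both bounds are $e^{-sI_\sigma}$ up to powers of $x$. For $\sigma=1$, both are $x^{-(R-2+s)}$.

Comparing with $f_{\sigma,s_0}$ in Lemma~\ref{le-comp} shows that every $s<s_1$ is an upper index and every $s>s_2$ is a lower index. For $s_1<s<s_2$, the function $f_{\sigma,s}$ is a supersolution, and it is negligible compared with another one. By Lemma~\ref{le-rec}, $s$ is an upper index in the $\theta$-recurrent case and a lower index in the $\theta$-transient case. So the threshold between upper and lower indices is $s_2$ in the first case and $s_1$ in the second. In (v), $s_1=1-\gamma/\vartheta$.

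(iii) Put $b=R-\sigma\in(\sigma,1]$. By \eqref{eq-t2}, $[f_{b,s}]\to\theta-|\gamma|s$. For $s<\theta/|\gamma|$, Lemma~\ref{le-comp}(a) and \eqref{eq-U} give $T_\mu\lesssim e^{-sI_b}$. For $s>\theta/|\gamma|$, Lemma~\ref{le-rec} gives $J(f_{b,s})<0$. Then \eqref{eq-L} gives $T_\mu\gtrsim x^{-C}e^{-sI_b}$ if $b<1$, and $T_\mu\gtrsim x^{-s}$ if $b=1$. This proves (iii).\qed

\section{Proofs of Theorems~\ref{th-exact} and \ref{th-cone}}

We pair each $F_i$ with an approximate solution of $Lh=0$. Let $U=A^{-1/2}\exp\int^xt_0$, and put
\[
h_i=|H_t(x,t_i)|^{-1/2}\exp\int^xt_i\quad(D=\infty),\qquad h_1=Ux^{\frac12-\sqrt D},\ \ h_2=Ux^{\frac12+\sqrt D}\ell\quad(0\le D<\infty).
\]
Let $V=(\log x)^{-1/2}$. The next lemma is proved in Appendix~\ref{app-wkb}.

\begin{lemma}\label{le-wkb}
Assume $(\mathbf{A1})$ and $(\mathbf{A4})$, and that eventually $\mu>0$ and $\mu L=0$ for some $\mu$. Then $D\ge0$, and for $i=1,2$:
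\begin{enumerate}
\item[(a)] $|Lh_i|/h_i$ and $|F_iL|/F_i$ are $O(\Lambda gx^{-1-\ep})$;
\item[(b)] $(-1)^{i+1}L(Vh_i)/h_i$ and $(-1)^i(VF_i)L/F_i$ are $\gtrsim\Lambda g/(x\log^3x)$;
\item[(c)] $q_\om(x)h_i(x+\om)/h_i(x)\asymp\Lambda p_{i,\om}\asymp q_\om(x-\om)F_i(x-\om)/F_i(x)$, $\ \sum_\om p_{i,\om}\to1$, and $\sum_\om\om q_\om(x)h_i(x+\om)=O(\Lambda gh_i)$;
\item[(d)] $\Lambda F_ih_i\asymp\ell/g$, and $h_2/h_1$ and $F_1/F_2$ have logarithmic derivative $\gtrsim g/\ell$.
\end{enumerate}
\end{lemma}

By (d), $h_2/h_1$ and $F_1/F_2$ increase to $\infty$. By (a) and (b), eventually
\begin{equation}\label{eq-bar}
\begin{gathered}
L((1+V)h_1)>0,\qquad L((1+V)h_2)<0,\\
((1+V)F_1)L<0,\qquad((1-V)F_2)L<0,\qquad((1+V)F_2)L>0 .
\end{gathered}
\end{equation}

\subsection*{Proof of Theorem~\ref{th-exact}}
\mbox{}

\noindent\textbf{Step I. We have $\mu\lesssim F_1$.}
Apply Lemma~\ref{le-comp}(a) with $f=(1+V)h_1$ and $k=(1+V)h_2$. Since $\sum_\om\om p_{1,\om}=H_t(x,t_1)/\Lambda\le0$, we have $\sum_{\om<0}p_{1,\om}\gtrsim1$. By Lemma~\ref{le-wkb}(d), $1-r(x+\om)/r(x)\gtrsim g/\ell$ for $\om<0$. Hence $\mu\Lambda h_1g/\ell=O(1)$, which is the claim.

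\smallskip\noindent\textbf{Step II. If $w=\mu/F_i$ is bounded, then $w-c\to0$ for some $d_i$-periodic $c$.}
Write $F=F_i$, $h=h_i$ and $d=d_i$. Define
\[
C_\om(x)=F(x-\om)q_\om(x-\om)h(x),\qquad
\cG u(x)=\sum_\om C_\om(x)\bigl(u(x-\om)-u(x)\bigr).
\]
Then $\cG u=h\cdot\bigl((uF)L-u\,(FL)\bigr)$. By Lemma~\ref{le-wkb},
\begin{equation}\label{eq-G}
\cG w=O(\ell x^{-1-\ep}),\qquad(-1)^i\cG V\gtrsim\ell/(x\log^3x).
\end{equation}
Moreover $C_\om\asymp\ell p_{i,\om}/g$, and $p_{i,\om}/g\in\cH$. Therefore
\begin{equation}\label{eq-C}
C_\om\gtrsim\ell/x\quad(\om\in\Omega_i),\qquad C_\om\lesssim\ell x^{-1-\ep}\quad(\om\notin\Omega_i).
\end{equation}

We first prove an energy estimate. We have
\[
\sum_\om C_\om(x)(w(x-\om)-w(x))^2=\cG(w^2)(x)-2w(x)\cG w(x).
\]
Multiply by the smooth cut-off $\chi=\chi_K$ of Section~6, and sum over $x\ge N$ for a fixed large $N$. The last term contributes $O(1)$, by \eqref{eq-G}. Up to $O(1)$, summation by parts turns the other term on the right into
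\[
\sum_{x\ge N}w(x)^2\Bigl\{\chi(x)\sum_\om\bigl(C_\om(x+\om)-C_\om(x)\bigr)+\sum_\om C_\om(x+\om)\bigl(\chi(x+\om)-\chi(x)\bigr)\Bigr\}.
\]
The first inner sum equals $F\,Lh-h\,(FL)=O(\ell x^{-1-\ep})$, which is summable. The second vanishes unless $K-m\le x\le2K+m$. There, by Lemma~\ref{le-wkb}(c),(d) and $g\ge1/x$, it equals
\[
\chi'(x)F(x)\sum_\om\om q_\om(x)h(x+\om)+O\bigl(\ell/(gK^2)\bigr)=O(\ell/K).
\]
Put $E(x)=\sum_{\om\in\Omega_i}(w(x-\om)-w(x))^2$. With \eqref{eq-C} we obtain
\[
\sum_{N\le x\le K}\frac{\ell(x)}{x}E(x)\lesssim\ell(K)=o\Bigl(\sum_{N\le x\le K}\frac{\ell(x)}x\Bigr).
\]
Consequently $\liminf_{x\to\infty}\sum_{|y-x|\le M}E(y)=0$ for every $M$. Every multiple of $d$ is a finite sum of elements of $\pm\Omega_i$, and $w$ is bounded. So there are points $x_n\uparrow\infty$ and a $d$-periodic function $c$ such that
\begin{equation}\label{eq-flat}
\max_{|y-x_n|\le m}|w(y)-c(y)|\to0 .
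\end{equation}

It remains to fill the gaps between these windows. Let $\cG_0$ be $\cG$ with the sum restricted to $\Omega_i$, and put $V_*=(-1)^iV$. By \eqref{eq-G} and \eqref{eq-C}, eventually $\cG_0(w+V_*)>0$ and $\cG_0(w-V_*)<0$. Also $\cG_0c=0$. Hence, for large $n$, the maximum of $w-c+V_*$ over $[x_n-m,x_{n+1}+m]$ is not attained in $[x_n,x_{n+1}]$. The same is true of the minimum of $w-c-V_*$. Since $V_*\to0$, \eqref{eq-flat} gives $w-c\to0$.

\smallskip\noindent\textbf{Step III. The dichotomy.}
By Steps I and II, either (a) holds or $\mu=o(F_1)$. Assume the latter.

We use the following maximum principle for large $N$. If $uL\ge0$ on $[N,\infty)$, $u\le0$ on $[N-m,N)$ and $u_+=o(F_1)$, then $u\le0$ on $[N,\infty)$. Indeed, otherwise $u/((1+V)F_1)$ attains a positive maximum $M$ at some $x\ge N$. The function $v=M(1+V)F_1-u$ is then non-negative on $[N-m,\infty)$ and vanishes at $x$. So $vL(x)\ge0$, contrary to \eqref{eq-bar}.

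Apply this to $\mu-C(1-V)F_2$ and to $C^{-1}(1+V)F_2-\mu$, with $C$ large. We get $\mu\asymp F_2$. Step II with $i=2$ now gives (b). The cases (a) and (b) exclude each other because $F_2=o(F_1)$.

\smallskip\noindent\textbf{Step IV. Recurrence.}
Note that $\hat Pu(x)\le u(x)$ if and only if $(\mu u)L(x)\le0$. In case (b), the function $(1+V)F_1/\mu$ is $\hat P$-superharmonic outside a finite set and tends to $\infty$. In case (a), the function $(1-V)F_2/\mu$ is positive and $\hat P$-superharmonic outside a finite set, and it tends to $0$ along a subsequence. By the standard Lyapunov criteria \cite[Section 2.5]{MPW}, $\hat P$ is recurrent in the first case and transient in the second.\qed

\subsection*{Proof of Theorem~\ref{th-cone}}
Each $G_y$ is positive and satisfies $G_yL=0$ eventually, so Lemma~\ref{le-wkb} applies. We first show that $G_y=O(F_2)$. Take $N$ large, and $C$ such that $C(1-V)F_2\ge G_y$ on $[N-m,N+m]$. Let $v=G_y$ below $N$, and $v=\min\{G_y,C(1-V)F_2\}$ from $N$ on. Then $vL\le-\one_{\{y\}}$, so $G_y\le v$ by \eqref{eq-min}.

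From now on, set $F_1$ and $VF_1$ equal to zero below $N$. Add a suitable finite positive combination of the $G_y$ to $(1+V)F_1$. This gives $u>0$ with $u\sim F_1$ and $uL<0$ on all of $S$. If $\mu L=0$ on $S$ and $\mu_-=o(F_1)$, then $-\mu/u$ cannot attain a positive maximum, as in Step III. Hence $\mu\ge0$.

By Theorem~\ref{th-exact}, the map $\mu\mapsto c$ is well defined. Applying the last observation to the difference of two solutions shows that it is injective.

Now let $c\ge0$ be $d_1$-periodic, and put $e=(cF_1)L$. By \eqref{eq-C}, $\cG c=O(\ell x^{-1-\ep})$. With Lemma~\ref{le-wkb}(a),(d), this gives $|e|\lesssim\Lambda gF_1x^{-1-\ep}$. By Lemma~\ref{le-wkb}(b), eventually $(VF_1)L\le-|e|$. Adding a finite positive combination of the $G_y$ to $VF_1$ gives $v\ge0$ with $v=o(F_1)$ and $vL\le-|e|$ on $S$. By \eqref{eq-min}, $\sum_y|e(y)|G_y\le v$. Therefore $\mu=cF_1+\sum_ye(y)G_y$ satisfies $\mu L=0$ and $\mu/F_1-c\to0$. It is non-negative by the observation above.\qed

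\appendix

\section{Proof of Lemma~\ref{le-wkb}}\label{app-wkb}

The existence of $\mu$ gives $q(x)>\theta$ eventually, so $\Lambda>0$. Put $M(x,t)=H(x,t)+\Lambda(x)=\sum_\om\tl_\om e^{\om t}$. Then $H_{tt}\asymp M$ uniformly in $t$, and $M\asymp A$ for $|t-t_0|\le1$. Since $e^{t_i}\in\cH$, we have $t_i^{(j)}=O(x^{-j})$ for $j\ge1$.

When the rates are the $\lambda_\om$,
\[
Lf(x)=\sum_\om\tl_\om(x+\tfrac\om2)f(x+\om)-\Lambda f(x),\qquad fL(x)=\sum_\om\tl_\om(x-\tfrac\om2)f(x-\om)-\Lambda f(x).
\]
So passing from $Lf$ to $fL$ replaces $H(x,t)$ by $H(x,-t)$. This leaves $W$ and $g$ unchanged, and it turns $h_1,h_2$ into $F_2,F_1$. It therefore suffices to prove the statements about the $h_i$.

\smallskip\noindent\emph{The case $D=\infty$.}
Here $x^2H_0/A\in\cH$ tends to $-\infty$, so $g\gtrsim x^{-1+\ep}$. Put $Z_i(x)=H_t(x,t_i(x))$, so that $Z_1<0<Z_2$. We claim that
\begin{equation}\label{eq-gap}
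|Z_i|\asymp\Lambda g,\qquad t_2-t_1\gtrsim g .
\end{equation}
If $|t_i-t_0|\le1$, then $\Lambda\asymp A$, $|H_0|\asymp A|t_i-t_0|^2$ and $|Z_i|\asymp A|t_i-t_0|$. If $|t_i-t_0|>1$, then $|H_0|\gtrsim A$ and $g\asymp1$. In that case the convexity of $\log M$ in $t$ gives $m\ge|Z_i|/\Lambda\ge|M_t/M|(x,t_0\pm1)\gtrsim1$. This proves \eqref{eq-gap}, and (d) follows because $Z_i'/Z_i=O(1/x)=o(g)$.

Taylor's formula gives
\[
\lambda_\om(x)\frac{h_i(x+\om)}{h_i(x)}=\tl_\om e^{\om t_i}\Bigl(1+\frac{\om\tl_\om'}{2\tl_\om}+\frac{\om^2t_i'}2-\frac{\om Z_i'}{2Z_i}+O(x^{-2})\Bigr).
\]
This implies (c), and more precisely $\sum_\om\om q_\om(x)h_i(x+\om)/h_i(x)=Z_i+O(\Lambda/x)$. Now sum the display over $\om$. The three middle terms contribute $\frac12(H_{xt}+H_{tt}t_i'-Z_i')=0$. With $(\mathbf{A4})$, we get $[h_i]=O(\Lambda x^{-2})$, which proves (a). Finally,
\[
L(Vh_i)/h_i=V[h_i]+\sum_\om q_\om(x)\frac{h_i(x+\om)}{h_i(x)}\bigl(V(x+\om)-V(x)\bigr)=V'Z_i+O(\Lambda x^{-2})\sim V'Z_i ,
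\]
which proves (b).

\smallskip\noindent\emph{The case $D<\infty$.}
Now $H_0\ge-CAx^{-2}$, so $\Lambda\lesssim A$. Put $n_\om=\tl_\om e^{\om t_0}/A\in\cH$. These functions are bounded, and identically $\sum_\om\om n_\om=0$ and $\sum_\om\om^2n_\om=2$. The midpoint rule for $\int_x^{x+\om}t_0$ and Taylor's formula for $\log A$ give
\[
P_\om(x):=\frac{\lambda_\om(x)U(x+\om)}{A(x)U(x)}=n_\om(x+\tfrac\om2)\Bigl(1-\frac{\om^2(\log A)''}8+\frac{\om^3t_0''}{24}+O(x^{-3})\Bigr).
\]
Expand $n_\om(x+\om/2)$ to second order. The two identities and their derivatives yield
\[
\sum_\om P_\om-\frac\Lambda A=W+O(x^{-3}),\qquad\sum_\om\om P_\om=O(x^{-2}),\qquad\sum_\om\om^2P_\om=2+O(x^{-1}).
\]
For smooth $v$, let $\|v\|_x$ be the maximum of $x^j|v^{(j)}(y)|$ over $0\le j\le3$ and $|y-x|\le m$. With $(\mathbf{A4})$ we obtain
\begin{equation}\label{eq-euler}
L(Uv)=AU\bigl(v''+Wv+O(x^{-2-\ep})\|v\|_x\bigr).
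\end{equation}

Suppose that $D<0$. Choose a small $\eta>0$ such that eventually $x^2W-\frac14\ge2\eta^2$. Let $\xi=\eta\log x$ and $v=x^{1/2}(\sin\xi+\frac12)$. Where $v>0$,
\[
\frac{x^{3/2}L(Uv)}{AU}=(x^2W-\tfrac14)(\sin\xi+\tfrac12)-\eta^2\sin\xi+o(1)\ge\frac{\eta^2}2+o(1).
\]
This contradicts Lemma~\ref{le-osc}. Hence $D\ge0$.

It follows that $\Lambda\asymp A$, $g\asymp1/x$ and $W=(\frac14-D)x^{-2}+O(x^{-2-\ep})$. Statements (c) and (d) follow from the formulas for $P_\om$ and $h_i$. For $v=x^{1/2+a}\phi(\tau)$ with $\tau=\log x$ and $a=\pm\sqrt D$,
\[
v''+(\tfrac14-D)x^{-2}v=x^{a-3/2}(\phi''+2a\phi').
\]
The right side vanishes for $v=h_i/U$, so \eqref{eq-euler} gives (a). For $v=Vh_i/U$ and $D>0$, we have $\phi=\tau^{-1/2}$ and $\phi''+2a\phi'\sim(-1)^{i+1}\sqrt D\,\tau^{-3/2}$. For $D=0$, we have $\phi''=\frac34\tau^{-5/2}$ when $i=1$, and $\phi''=-\frac14\tau^{-3/2}$ when $i=2$. This gives (b).\qed

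\section{Proof of Corollary~\ref{co-poly}}

By Theorem~\ref{th-log}, the three cases are exhaustive. We compute $F_i$ and $d_i$ and apply Theorem~\ref{th-exact}.

\smallskip\noindent\emph{The case $\alpha<0$, $R\ge1$.}
For a small fixed $t>0$ we have $-H(x,t)\asymp x^R$, while $A\lesssim x^R$. So $D=\infty$ and $g\asymp1$. For bounded $t$,
\[
x^{-R}H(x,t)=\psi(t)+x^{-1}\bigl(\psi_1(t)-\tfrac R2\psi'(t)+\theta\one_{\{R=1\}}\bigr)+O(x^{-2}).
\]
Let $s$ be a zero of $\psi$; it is simple. Put $\eta=(\psi_1(s)+\theta\one_{\{R=1\}})/\psi'(s)$. Then $H$ has a zero $t_i=s+(R/2-\eta)/x+O(x^{-2})$. For this zero, $F_i\sim Ce^{-sx}x^{\eta-R}$ and $p_{i,\om}\asymp x^{R_\om-R}$. The zero $s=0$ gives $F_1$, with $d_1=1$ if $R=1$. When $R_-=R_+$, the zero $s=s_2$ gives $F_2$.

When $R_->R_+$, substitute $e^t=x^\kappa y$. Then $x^{-R}H$ is a polynomial in $x^{-1/n}$, $y$ and $1/y$. At $x=\infty$ it reduces to $\sum_{\om\in\Omega_\kappa}a_\om y^\om-\beta$, which has the simple zero $\rho$. Hence $t_2-\kappa\log x-\log\rho$ is a convergent power series in $x^{-1/n}$ without constant term. Also $H_t(x,t_2)\sim Cx^R$ and $p_{2,\om}\asymp x^{R_\om+\kappa\om-R}$. Integrating $t_2$ gives the stated formula. The claim about $\theta$-transience is contained in Theorem~\ref{th-log}.

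\smallskip\noindent\emph{The case $R=0$.}
Here $H(x,t)=\Phi(t)$ and $d_i=1$. If $s_1<s_2$, then $D=\infty$ and $F_i=Ce^{-s_ix}$. If $s_1=s_2$, then $D=\frac14$, $F_2=Ce^{-s_1x}$ and $F_1=xF_2$.

\smallskip\noindent\emph{The case $\alpha=0$.}
Here $\theta=0$ or $R\ge2$. Locally uniformly in $s$,
\[
x^{2-R}H\Bigl(x,\frac{s+(R-1)/2}x\Bigr)\to\Phi(s)-\frac{\vartheta(R-1)}4 .
\]
By convexity, $xt_0\to(s_1+s_2+R-1)/2$. Moreover $A\sim\vartheta x^R$ and $t_0''=O(x^{-3})$. Hence $D=-\min\Phi/\vartheta=(s_2-s_1)^2/4$. By \eqref{eq-F2}, $F_i\sim Cx^{1-R-s_i}$, with an extra factor $\log x$ in $F_1$ if $s_1=s_2$. Since $g\asymp1/x$, we have $\Omega_i=\{\om\colon R_\om\ge R-2\}$, which is all of $\Omega$ when $R=2$. This completes the proof of (iii).

In (ii), the zeros of $\Phi$ are $0$ and $1-\gamma/\vartheta$. By Theorem~\ref{th-log}, the chain is $\theta$-recurrent if $\gamma<\vartheta$ and $\theta$-transient if $\gamma>\vartheta$. If $\gamma=\vartheta$, then $L(\log x)^{1/2}\sim-\frac\vartheta4x^{R-2}(\log x)^{-3/2}$, so the chain is $\theta$-recurrent by Step III of Section~6. In each case the relevant $F_i$ is asymptotic to $Cx^{\gamma/\vartheta-R}$.\qed

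\begin{thebibliography}{99}\footnotesize
\bibitem{And} W.~J. Anderson, \emph{Continuous-Time Markov Chains}, Springer, 1991.
\bibitem{AM} M.~Assaf and B.~Meerson, Extinction of metastable stochastic populations, \emph{Phys. Rev. E} 81 (2010), 021116.
\bibitem{BT} G.~D. Birkhoff and W.~J. Trjitzinsky, Analytic theory of singular difference equations, \emph{Acta Math.} 60 (1933), 1--89.
\bibitem{CHM} S.~Chowla, I.~N. Herstein and W.~K. Moore, On recursions connected with symmetric groups I, \emph{Canad. J. Math.} 3 (1951), 328--334.
\bibitem{CC} O.~Costin and R.~D. Costin, Rigorous WKB for finite-order linear recurrence relations with smooth coefficients, \emph{SIAM J. Math. Anal.} 27 (1996), 110--134.
\bibitem{DKW1} D.~Denisov, D.~Korshunov and V.~Wachtel, Potential analysis for positive recurrent Markov chains with asymptotically zero drift: power-type asymptotics, \emph{Stochastic Process. Appl.} 123 (2013), 3027--3051.
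\bibitem{DKW2} D.~Denisov, D.~Korshunov and V.~Wachtel, Harmonic functions and stationary distributions for asymptotically homogeneous transition kernels on $\mathbb Z^+$, arXiv:1312.2201.
\bibitem{DKW3} D.~Denisov, D.~Korshunov and V.~Wachtel, At the edge of criticality: Markov chains with asymptotically zero drift, arXiv:1612.01592.
\bibitem{vD} E.~A. van Doorn, Quasi-stationary distributions and convergence to quasi-stationarity of birth-death processes, \emph{Adv. Appl. Probab.} 23 (1991), 683--700.
\bibitem{GS} J.~S. Geronimo and D.~T. Smith, WKB (Liouville--Green) analysis of second order difference equations and applications, \emph{J. Approx. Theory} 69 (1992), 269--301.
\bibitem{HWX} M.~C. Hansen, C.~Wiuf and C.~Xu, Stationary measures of continuous time Markov chains with applications to stochastic reaction networks, arXiv:2312.06186.
\bibitem{Kes} H.~Kesten, A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps, \emph{Adv. Appl. Probab.} 27 (1995), 652--691.
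\bibitem{MP} M.~V. Menshikov and S.~Yu. Popov, Exact power estimates for countable Markov chains, \emph{Markov Process. Related Fields} 1 (1995), 57--78.
\bibitem{MPW} M.~Menshikov, S.~Popov and A.~Wade, \emph{Non-homogeneous Random Walks}, Cambridge University Press, 2017.
\bibitem{Mi1} C.~Miller, Expansions of the real field with power functions, \emph{Ann. Pure Appl. Logic} 68 (1994), 79--94.
\bibitem{Mi2} C.~Miller, Exponentiation is hard to avoid, \emph{Proc. Amer. Math. Soc.} 122 (1994), 257--259.
\bibitem{NP} M.~G. Nair and P.~K. Pollett, On the relationship between $\mu$-invariant measures and quasi-stationary distributions for continuous-time Markov chains, \emph{Adv. Appl. Probab.} 25 (1993), 82--102.
\bibitem{Pin} R.~G. Pinsky, \emph{Positive Harmonic Functions and Diffusion}, Cambridge University Press, 1995.
\bibitem{WXH} C.~Wiuf, C.~Xu and M.~C. Hansen, Quasi-stationary distributions on $\N$, arXiv:2612.12956.
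\bibitem{XHW} C.~Xu, M.~C. Hansen and C.~Wiuf, The asymptotic tails of limit distributions of continuous time Markov chains, arXiv:2007.11390.
\end{thebibliography}

\end{document}
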